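\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\Ind{\operatorname{Ind}}
\def\core{\operatorname{core}}

\title[Betti numbers of toroidal orbifolds]
{Gromov's Betti Number Bound for Toroidal Orbifold Quotients and Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act by affine maps on an $n$-torus $T$. We prove
that the total mod $p$ Betti number of $T/G$ is at most $2^n$ for all
primes $p$ outside a finite set which depends on neither $n$ nor $G$.
The primes $2$ and $3$ are genuine exceptions. It follows that Gromov's
conjectured bound $2^n$ holds for all flat and almost flat manifolds in
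all but finitely many characteristics. For manifolds with abelian
holonomy, and for flat manifolds of dimension at most $11$, we prove it
in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting by affine maps on a torus $T=\R^n/L$.
The quotients $T/G$ are the underlying spaces of compact flat orbifolds,
or equivalently the classifying spaces $\underline{B}\Gamma$ for proper
actions of crystallographic groups. Free actions give the closed flat
manifolds. For a prime $p$ write
\[
b_i(X)=\dim H^i(X;\F_p),\qquad b(X)=\sum_i b_i(X).
\]

Adem, Duman and G\'omez \cite{ADG} determined $H^*(T/G;\Z)$ for linear
actions of a group of prime order. Their calculation uses the
classification of $\Z/p$-lattices and the collapse of a spectral sequence.
For most groups no such classification exists, and collapse already fails
for $\Z/4$ (see \cite{LL}). In this paper we ask how large the
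cohomology can be when the group and the lattice are arbitrary.

\begin{theorem}\label{main}
Let a finite group $G$ act by affine maps on an $n$-torus $T$. Then
\[
b(T/G)\le 2^n
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $p>10^8$;
\item[(b)] $p\ge5$, and the group of linear parts has abelian Sylow
$p$-subgroups.
\end{itemize}
For $p=2$ and $p=3$ the inequality can fail, even when $G=\Z/p$.
\end{theorem}

The torus attains the bound. If $p>n+1$, then $p$ does not divide the
order of the group of linear parts, and the inequality follows by transfer.
The content of (a) is that the threshold is independent of $n$, so every
$p$-group and every one of its lattices must be treated. The constant has
not been optimized.

\medskip

The main motivation comes from Riemannian geometry. Gromov \cite{Gr} bounded
the total Betti number, over any field, of a closed $n$-manifold with
nonnegative or almost nonnegative sectional curvature. He proposed $2^n$
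as the optimal bound (see also \cite{Wi}). For flat manifolds this is
immediate in characteristic zero, and the difficulty lies in the torsion.

\begin{theorem}\label{manifolds}
Let $M$ be a closed flat or almost flat $n$-manifold with holonomy
group $G$.
\begin{itemize}
\item[(a)] If $p>10^8$, then $b(M)\le2^n$.
\item[(b)] Let $p$ be any prime. Suppose that a Sylow $p$-subgroup of $G$
embeds in a product of copies of $O(2)$, as every abelian group does, or that
$M$ is flat and $n\le11$. Then $b_i(M)\le\binom ni$ for all $i$.
\item[(c)] For every $p$ and every $G$ we have $b(M)\le2^{3n/2}$.
\end{itemize}
\end{theorem}

We do not obtain the bound $2^n$ for arbitrary holonomy at the primes below
$10^8$. In particular, Gromov's conjecture for general flat manifolds in
characteristic $2$ is not settled here.

Earlier sharp results concern degree one. Dekimpe and Penninckx \cite{DP}
conjectured that an $n$-dimensional Bieberbach group has $n$ generators,
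and proved this for elementary abelian holonomy. The case of $p$-group
holonomy with $p$ odd is treated in \cite{ADPP}. For orbit spaces, Kapon and
Slutsky \cite{KS} obtain bounds from Smith theory which lose a factor of the
order of the dimension for each factor $p$ of $|G|$.

\medskip

Such losses have to be avoided here. We bound the sum of the Betti numbers of
the orbit type strata. This quantity is submultiplicative, which reduces
the problem to irreducible representations. The cohomology of a stratum is
controlled by group cohomology with coefficients in the exterior algebra of a
lattice, and the main step is an estimate for that group cohomology.
If the group is small, the exterior algebra is nearly free. If it is large,
one can pass to a subgroup of index $p$ at a cost that is negligible
compared with the order of the group.

\section{Preliminaries}

Coefficients are in $k=\F_p$, and $b_c^i$, $b_c$ denote Betti numbers with
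compact supports. If $P$ is a Sylow $p$-subgroup of $G$, transfer gives
$b_i(X/G)\le b_i(X/P)$. Hence we only consider $p$-groups from now on.
A local system whose monodromy is a $p$-group is filtered by constant systems.
For a bundle $E\to Z$ with fibre $Y$ and such monodromy, the Leray spectral
sequence therefore gives
\begin{equation}\label{leray}
b_c^l(E)\le\sum_{i+j=l}b_c^i(Z)\,b_c^j(Y).
\end{equation}

Let a $p$-group $P$ act affinely on $T$, not necessarily faithfully.
A \emph{layer} is a component $F$ of the fixed set of a subgroup.
Let $H_F$ and $R_F$ be its pointwise and setwise stabilizers, and put
\[
W_F=R_F/H_F,\qquad F^0=\{x\in F: P_x=H_F\}.
\]
Normalizers grow in $p$-groups, so $F^0$ is exactly the set where $W_F$ acts
freely on $F$. Filter $T/P$ by the closed sets where $|P_x|\ge p^j$.
The successive differences are topological disjoint unions of the
\emph{strata} $F^0/W_F$. Thus
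\[
b(T/P)\le c(T,P):=\sum_{F\bmod P}b_c(F^0/W_F).
\]
We will prove Theorem \ref{main} by showing that $c(T,P)\le2^n$.

If a normal subgroup $A$ acts by translations, then passing to $T/A$ divides
all orders of stabilizers by the same number. Hence
$c(T,P)=c(T/A,P/A)$, and we may assume when convenient that $P$ acts
faithfully on $L$.

\begin{lemma}\label{product}
Suppose that $L\otimes\Q$ is reducible. Then there is a $p$-group $\tilde P$
with the same linear parts as $P$, acting affinely on tori $T'$, $T''$
which correspond to nonzero complementary subrepresentations, such that
\[
c(T,P)\le c(T',\tilde P)\cdot\max_{H\subset\tilde P}c(T'',H).
\]
\end{lemma}
\Proof
Let $L'$ be a nonzero proper pure invariant sublattice. Averaging a
projection onto $L'$ gives an invariant sublattice $L''$ with
$|P|L\subset L'\oplus L''$. Take $P$ faithful on $T$, and let $\tilde P$ be
the group of all lifts of its elements to $\R^n$, modulo $L'\oplus L''$.
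It acts diagonally on $T'\times T''=\R^n/(L'\oplus L'')$, and
$c(T,P)=c(T'\times T'',\tilde P)$.

Refine the filtration of $(T'\times T'')/\tilde P$ by the order of the
stabilizer of the first coordinate. Over a stratum $F^0/W_F$ of
$T'/\tilde P$ the pieces are bundles with structure group $W_F$. Their
fibres are the successive differences of the filtration of $T''/H_F$.
Now apply (\ref{leray}).
\qed

\begin{lemma}\label{descent}
Let $Y$ be a connected manifold with finite Betti numbers.
\begin{itemize}
\item[(i)] If $\pi_1Y$ maps onto $\Z/p^2$, then the associated $p$-fold
cover $Y'$ satisfies $b_i(Y)\le b_i(Y')$.
\item[(ii)] If $p=2$ and $\pi_1Y$ maps onto the dihedral group $D_8$ of order
$8$, then two of the associated double covers satisfy
$2b_i(Y)\le b_i(Y')+b_i(Y'')$.
\end{itemize}
\end{lemma}
\Proof
The circle bundle $Y'\times_{\Z/p}S^1\to Y$ has Euler class divisible by $p$.
Its total space also fibres over a circle with fibre $Y'$.
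The Gysin and Wang sequences give $b_i(Y)=\dim H^i(Y')^{\Z/p}$.

In (ii) there are nonzero $s,s'\in H^1(D_8)$ with $ss'=0$. Let $r_i(s)$ be the
rank of multiplication by $s$ on $H^i(Y)$. The double cover defined by $s$
has $i$-th Betti number $2b_i(Y)-r_{i-1}(s)-r_i(s)$, and likewise for $s'$.
Both $r_{i-1}(s)+r_i(s')$ and $r_{i-1}(s')+r_i(s)$ are at most $b_i(Y)$.
\qed

\begin{lemma}\label{norm}
For every layer $F$,
\[
b_c(F^0/W_F)\le\sum_{i=0}^{\dim F}\dim H^i\bigl(W_F;\wedge H_1(F)\bigr),
\]
where $\wedge$ denotes the whole exterior algebra.
\end{lemma}
\Proof
Put $W=W_F$. Let $C$ be the chain complex of a $W$-CW structure on $F$,
and let $C'$ be its quotient by the chains of $F\setminus F^0$. The norm
element kills the latter chains, so it defines a chain map $C'_W\to C^W$.
Write $C^{hW}$ for derived invariants. The composite
\[
C'_W\to C^W\to C^{hW}\to (C')^{hW}
\]
is a quasi-isomorphism, because $C'$ is bounded and free.
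So $H_d(C'_W)$, which is dual to $H_c^d(F^0/W)$, embeds in $H_d(C^{hW})$.
The hypercohomology spectral sequence bounds its dimension by
$\sum_i\dim H^i(W;H_{d+i}(F))$. Sum over $d\ge0$.
\qed

\section{Structure of the fixed sets}

In this section $p$ is odd and $\zeta$ is a primitive $p$-th root of unity.
For a $p$-group $J$ acting on a lattice $L$, put
\[
\rho(J)=(\operatorname{rank}L-\operatorname{rank}L^J)/(p-1).
\]
Let $\mathcal W_0=\langle\zeta\rangle$ and
$\mathcal W_a=\mathcal W_{a-1}\wr\Z/p$. This is a group of monomial
matrices on $\Q(\zeta)^S$, where $S=p^a$, and $|\mathcal W_a|\le p^{2S}$.

By Roquette's theorem \cite{Ro}, a nontrivial irreducible rational
representation of a $p$-group is induced from $\Q(\zeta)$, on which a
subgroup acts by a character of order $p$. Inducing in steps of index $p$,
we obtain the following normal form for the image $P$:
\begin{equation}\label{form}
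L\otimes\Q=\Q(\zeta)^S,\quad P\subset\mathcal W_a,\quad
m=\operatorname{rank}L=(p-1)S,\quad |P|=p^\mu.
\end{equation}
Here $1\le\mu\le2S$, and $P$ permutes the coordinates transitively.
Call $a$ the \emph{level}; the trivial representation is given level $0$.

Let $e_1,\dots,e_S$ be the standard basis. The \emph{support} $U$ of a
subgroup $J$ is the set of $i$ such that $J$ does not fix $e_i$.
Looking at each orbit of coordinates gives
\begin{equation}\label{support}
(1-1/p)|U|\le\rho(J)\le|U|.
\end{equation}
The next lemma is a form of Shearer's inequality.

\begin{lemma}\label{shearer}
In the situation (\ref{form}), a subgroup $J\subset P$ with support $U$
satisfies
\[
\log_p|J|\le\mu|U|/S\le2\mu\rho(J)/S.
\]
\end{lemma}
\Proof
Let $P_i$ fix $e_1,\dots,e_i$, and put $w_i=\log_p[P_{i-1}:P_i]$,
so that $\sum w_i=\mu$. The subgroup fixing all $e_i$ with $i$ in a set $I$
has index at least $\prod_{i\in I}p^{w_i}$, as one sees by running through $I$
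in increasing order. Take for $I$ the complement of $U$. By transitivity,
some translate of $I$ has weight at least $\mu|I|/S$, and translating $I$
does not change the index.
\qed

\begin{lemma}\label{smith}
Let a group $G$ of order $p^\nu$ act affinely on a $d$-torus $T$,
and let $g\in G$. The number of layers contained in $T^g$ is at most
\[
p^\nu(p+1)^\nu e^{d/p}\,b(T^g).
\]
\end{lemma}
\Proof
Put $f(Z)=\sum_i(1+1/p)^ib_c^i(Z)$. For an action of $C=\Z/p$ on the
complement $Z$ of a subcomplex in a finite complex, the Smith--Floyd
inequality \cite[III.4]{Br} reads
\[
b_c^i((Z\setminus Z^C)/C)+\sum_{j\ge i}b_c^j(Z^C)\le\sum_{j\ge i}b_c^j(Z).
\]
It implies $f((Z\setminus Z^C)/C)+f(Z^C)\le(p+1)f(Z)$.

Choose a chain $\langle g\rangle=G_0\lhd\dots\lhd G_l=G$ with steps of
index $p$. Let $Z_j(H)\subset T/G_j$ be the image of the points whose
$G_j$-stabilizer is $H$. Let $f_j$ be the sum of $f$ over the distinct spaces
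$Z_j(H)$ with $g\in H$. Then $f_0\le e^{d/p}b(T^g)$.

Each $Z_{j+1}(H')$ with $g\in H'$ lies in the image of $Z=Z_j(H'\cap G_j)$.
If $C=G_{j+1}/G_j$ does not preserve $Z$, that image is $Z_{j+1}(H')$ and is
homeomorphic to $Z$. If $C$ preserves $Z$, then $(Z\setminus Z^C)/C$ and $Z^C$
are topological disjoint unions of spaces of the form $Z_{j+1}(H'')$.
Hence $f_{j+1}\le(p+1)f_j$.

Each stratum is an orientable manifold and so has $f\ge1$. The layers in
$T^g$ therefore lie in at most $f_l$ orbits, each of size at most $p^\nu$.
\qed

\begin{proposition}\label{layers}
Let $p>10^8$, and let $P$ act affinely on $T$ with faithful linear part
as in (\ref{form}). Then, summing over all layers,
\[
\sum_F2^{\dim F}p^{6\rho(H_F)}\le2^{m+\mu}.
\]
\end{proposition}
\Proof
Fix a set $U$ of $u$ coordinates, and consider the layers $F$ for which $H_F$
has support $U$. Let $G$ be the subgroup fixing all $e_i$ with $i\notin U$.
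By Lemma \ref{shearer}, $|G|\le p^{2u}$. Let $T'$ be the quotient of $T$ by the
subtorus given by the coordinates outside $U$. It has dimension $(p-1)u$,
and each such $F$ is the preimage of a component of $(T')^{H_F}$, which is a
layer for $G$.

For $i\in U$, at most a fraction $1/p$ of $H_F$ fixes $e_i$. By
(\ref{support}), some $g\in H_F$ thus has $\rho(g)\ge0.9u$.
The number of components of $(T')^g$ is at most the determinant of $1-g$
on the nontrivial part of the representation, which is at most $p^{\rho(g)}$.
So $b((T')^g)\le p^u2^{(p-1)u/10}$. Summing Lemma \ref{smith} over such
$g\in G$, we find at most $p^{8u}2^{(p-1)u/10}$ layers. Each has codimension
at least $0.9(p-1)u$. Together they contribute at most
\[
2^m\bigl(p^{14}2^{-0.8(p-1)}\bigr)^u\le2^{m-u}.
\]

It remains to prove $\sum2^{-|U|}\le2^\mu$, where $U$ runs over supports of
subgroups. We encode $U$ by a binary word. Start with $P'=P$ and run through
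$i=1,\dots,S$. If $P'$ fixes $e_i$, write nothing. Otherwise write $1$ if
$i\in U$; if $i\notin U$, write $0$ and replace $P'$ by its subgroup fixing
$e_i$. Any subgroup with support $U$ stays inside $P'$, so the skipped
indices are not in $U$. The procedure can be replayed from the word, so the
words are distinct and none is a prefix of another. Each has $|U|$ ones and
at most $\mu$ zeros. Kraft's inequality gives $\sum2^{-|U|-\mu}\le1$.
\qed

\section{Abelian groups}

We begin with the calculation in \cite[Section 4]{ADG}. Let $\Z/p$ act
linearly on a torus of dimension $r(p-1)$ with no nonzero fixed vector, and let
$p_r(j)$ be the coefficient of $x^j$ in $(1+x+\dots+x^{p-1})^r$.
There are $p^r$ fixed points. The $j$-th integral cohomology group of the
quotient is $\Z^{\alpha_j}\oplus(\Z/p)^{\beta_j}$, where
\[
\alpha_j=\frac1p\left[\binom{r(p-1)}j+(-1)^j(p-1)p_r(j)\right],
\]
$\beta_j=\sum_{i\ge j}p_r(i)$ for odd $j>1$, and $\beta_j=0$ otherwise.

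\medskip
\noindent{\bf Example:} Take $r=4$. For $p=2$ the total Betti number is
$8+2\cdot5>2^4$. For $p=3$ it is $86+2(66+31+5)>2^8$.
This proves the last assertion of Theorem \ref{main}.
\medskip

Now take $r=1$ and $p\ge5$. Let $q_j$ be the sum of $b_c^j$ over the strata.
Then $q_0=p$, $q_1=p-1$, and $q_j=\alpha_j+\beta_j+\beta_{j+1}$ for $j\ge2$,
where $\beta_j=p-j$ for odd $j$ with $1<j<p$. Consequently
\begin{equation}\label{prime}
q_j\le\binom{p-1}j\ \ (j\ge1),\qquad
\sum_jq_j=\frac{2^{p-1}+p-1}p+\frac{p^2-1}2\le2^{p-1}.
\end{equation}
For the first inequality, $q_{p-1}=1$ and $q_{p-2}=2$, while for
$2\le j\le p-3$ we use $\beta_j+\beta_{j+1}\le p-3$ and $\binom{p-1}j\ge p$.
The second is equivalent to $p^2+p+2\le2^p$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(b):}
We prove $c(T,P)\le2^n$ by induction on $n$. Lemma \ref{product} deals with
reducible representations. In the irreducible case we may take $P$ faithful
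on $L$, and hence cyclic. If $P=1$ then $T$ is a circle. If $|P|=p$ there is
a fixed point, and (\ref{prime}) applies.

If $|P|>p$, let $K$ be the subgroup of index $p$. Both $P$ and $K$ act freely
outside the same finite set. Lemma \ref{descent}(i) and Poincar\'e duality,
applied to the open strata, give $c(T,P)\le c(T,K)$.
The representation of $K$ is reducible, so we are done.
\qed
\medskip

We turn to manifolds. By the theorems of Gromov and Ruh, an almost flat
manifold is an infra-nilmanifold $M=\Gamma\backslash\mathcal N$.
Here $\mathcal N$ is a simply connected nilpotent Lie group,
$N=\Gamma\cap\mathcal N$ is a lattice, and $G=\Gamma/N$ is the holonomy group
(see \cite{De}). The group $G$ acts faithfully on
$\mathcal N/[\mathcal N,\mathcal N]$, preserving a lattice.

\begin{lemma}\label{fibre}
Suppose that $G$ is a $p$-group. Each irreducible rational quotient of
$\mathcal N/[\mathcal N,\mathcal N]$, of dimension $m$, gives a map
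$M\to T/P$, where $T$ is an $m$-torus and $P$ is the image of $G$ in that
representation. The fibres are infra-nilmanifolds of dimension $n-m$, flat if
$M$ is flat, whose holonomy groups are subquotients of $G$. Over each stratum
the map is a bundle to which (\ref{leray}) applies.
\end{lemma}
\Proof
The projection $\mathcal N\to\R^m$ is equivariant, and $\Gamma$ acts on $\R^m$
through a crystallographic group with point group $P$. The fibre over the
image of $x$ has fundamental group $\Gamma_x$, and $N_0=N\cap\Gamma_x$ is a
lattice in the kernel of the projection. Over a stratum the map is a proper
submersion.

Monodromy is given by conjugation by the normalizer $\Gamma'$ of $\Gamma_x$.
The nilpotent group $N\cap\Gamma'$ acts unipotently on $H^*(N_0)$ and
centralizes $\Gamma_x/N_0$. By the Lyndon--Hochschild--Serre spectral sequence
it acts unipotently on $H^*(\Gamma_x)$. Its index in $\Gamma'$ is a power
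of $p$, so $\Gamma'$ acts through a $p$-group.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{manifolds}(b):}
We may assume that $G$ is a $p$-group, so $M$ is $k$-orientable.
We first prove the following claim: \emph{if $|P|\le p$ in
Lemma \ref{fibre} and all fibres satisfy the binomial bounds, then so does
$M$.}

We need a coefficientwise inequality
\[
\sum_i b_i(M)x^i\le Q(x)(1+x)^{n-m},
\]
where $Q=\sum_{j\le m}q_jx^j$ has $q_j\le\binom mj$ for $j\ge1$ and $Q(1)\le2^m$.
For $P=1$ take $Q=1+x$. For $|P|=p\ge5$ use (\ref{prime}).
For $|P|=2$ the base is an interval; remove one endpoint.
For $|P|=3$ it is a sphere with three cone points; remove a closed arc
joining two of them. In these last two cases the preimage of what remains
is an open $n$-manifold which deformation retracts onto a fibre $M_0$.
By duality its $H_c^i$ is $H^{i-m}(M_0)$. This gives $Q=1+x$ and
$Q=2+x+x^2$ respectively.

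For $i\ge n/2$ and $0\le j\le m$ we have $\binom{n-m}{i-j}\ge\binom{n-m}i$.
Hence
\[
\binom ni-b_i(M)\ge\sum_j\left[\binom mj-q_j\right]\binom{n-m}{i-j}
\ge(2^m-Q(1))\binom{n-m}i\ge0.
\]
Poincar\'e duality covers the other degrees and proves the claim.

By induction on $n$, the claim settles elementary abelian $G$.
Any other $p$-subgroup of a product of copies of $O(2)$ maps onto $\Z/p^2$
or $D_8$. Lemma \ref{descent} and induction on $|G|$ settle these groups.

Finally, take a flat counterexample with $n\le11$, minimizing first $n$ and
then $|G|$. Then $G$ has no quotient $\Z/p^2$ or $D_8$, and its image in each
irreducible rational constituent has order greater than $p$.
Every element of $G$ fixes a nonzero vector, since $\Gamma$ acts freely.
Applied to a central element, this shows that there are at least two
constituents. For odd $p$ we get $n\ge2p(p-1)\ge12$.

For $p=2$ the constituents have dimensions which are powers of $2$ and at
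least $4$. So there are exactly two, both of dimension $4$.
Since $-1\notin G$, the group $G$ has a unique central involution $z$.
It acts as $-1$ on one constituent, which is therefore faithful, and
trivially on the other.

By the conjugacy theorem recalled in the next proof, the faithful constituent
embeds $G$ in the signed permutation matrices. The permutation image is
transitive and is neither $\Z/4$ nor $D_8$, so it is the regular four-group.
The three partitions of the coordinates into pairs give three homomorphisms
$G\to\Z/2\wr\Z/2=D_8$, by multiplying signs within pairs.
Their common kernel is $\langle z\rangle$, and their images must be elementary
abelian. So $G/\langle z\rangle$ is elementary abelian, and it cannot act
irreducibly on the other constituent.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{manifolds}(c):}
A finite $p$-subgroup of $GL_n(\Q)$ is conjugate into a Sylow subgroup of the
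signed permutation matrices if $p=2$, and of
$\Z/p\wr\Sigma_{\lfloor n/(p-1)\rfloor}$ if $p$ is odd \cite[\S1]{Se2}.
In the first case intersect $G$ with the product of copies of $D_8$ and at
most one $\Z/2$ in that Sylow subgroup. In the second intersect it with the
base group. We get a subgroup covered by (b), of index $p^\nu$ with
$\nu\le n/2$.

The Cartan--Leray spectral sequence along a chain of $p$-fold covers gives
$\sum b_i(M)x^i\le(1+x)^n(1-x)^{-\nu}$ coefficientwise.
Put $x=1/3$ and use duality:
\[
b(M)\le2\sum_{i\le n/2}b_i(M)\le2\cdot3^{n/2}(4/3)^n(3/2)^{n/2}=2\cdot2^{3n/2}.
\]
Applying this to the powers of $M$ removes the leading factor $2$.
\qed

\section{Exterior algebras of lattices}

From now on $p>10^8$. Until Proposition \ref{key} we work in the situation
(\ref{form}), and put
\[
V=L/pL,\qquad\varepsilon=p^22^{-p}.
\]

Let $E\subset P$ be elementary abelian, with characters
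$\chi_1,\dots,\chi_S$ on $\Q(\zeta)^S$. Intersecting an invariant flag with $L$
gives a filtration of $V$ with quotients $V_i$ of dimension $p-1$.
Thus $\wedge V$ has a filtration of length at most $mS+1$ whose associated
graded module is $\bigotimes_i\wedge V_i$.

If $\chi_i\ne1$, then $V_i\cong k[E/\ker\chi_i]/k$. For $0<j<p$ the middle
term of
\[
0\to\wedge^{j-1}V_i\to\wedge^jk[E/\ker\chi_i]\to\wedge^jV_i\to0
\]
is free over $E/\ker\chi_i$. Hence the nonfree parts of the $\wedge^jV_i$
have dimensions alternately $1$ and $p-1$. Compatibly with degrees we obtain
\begin{equation}\label{split}
\wedge V_i=\Phi_i\oplus\Psi_i,\qquad
\Phi_i\text{ free over }E/\ker\chi_i,\qquad
\dim\Psi_i\le\varepsilon2^{p-1}.
\end{equation}

Write $\core_H(X)$ for the dimension of a $kH$-module $X$ after removing a
maximal free summand. The next proof makes explicit an argument of
Carlson \cite{Ca1}.

\begin{lemma}\label{sparse}
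We have $\core_P(\wedge V)\le2^mp^{4\mu^3}\varepsilon^{S/(2\mu)}$.
\end{lemma}
\Proof
For elementary abelian $E$, expand $\bigotimes\wedge V_i$ using (\ref{split}).
A summand is free unless there is a subgroup $C$ of order $p$ such that
$\Psi_i$ is chosen for all the $\rho(C)$ characters nontrivial on $C$.
By Lemma \ref{shearer}, $\rho(C)\ge S/(2\mu)$. Since $\core$ is subadditive,
\[
\core_E(\wedge V)\le2^mp^\mu\varepsilon^{S/(2\mu)}.
\]

Let $H$ have order $p^\nu$ and not be elementary abelian.
By Serre's theorem \cite{Se1}, a product of $r<p^\nu$ Bocksteins of nonzero
classes in $H^1(H)$ vanishes. The cone of one Bockstein is represented by a
two term complex $k[H/K]\to k[H/K]$ with $[H:K]=p$.
So, in the stable category, any module $X$ is a summand of an iterated
extension of $2r$ modules $\Omega^j\Ind_K^HX$ with $0\le j<2r$.
We have $\dim\Omega^jk\le p^\nu(j+1)^\nu$, and therefore
\[
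\core_H(X)\le(2r)^{\nu+1}p^{\nu+1}\max_K\core_K(X)
\le p^{3\nu^2}\max_K\core_K(X).
\]
Iterating reaches elementary abelian subgroups at a total cost of at most
$p^{3\mu^3}$.
\qed
\medskip

For large groups this cost is too high. We need a version of Carlson's
induction theorem \cite{Ca2} whose cost is only exponential in $S$.

\begin{lemma}\label{wreath}
Let $a\ge1$. In the bounded derived category of $k\mathcal W_a$, the module
$k$ is a retract of a complex with a filtration of length at most $p^{5a^2}$.
Its subquotients are quasi-isomorphic to sums of shifted permutation modules
with elementary abelian stabilizers, of total dimension at most $p^{10S}$.
\end{lemma}
\Proof
We use two facts. If a representation has zero mod $p$ Euler class, then $k$
is a retract of the cochain complex of its unit sphere. Also, an iterated
extension of retracts of objects $X_j$ is a retract of an iterated extension
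of the $X_j$.

Let $q>1$ be a power of $p$. For $\Z/q\wr\Z/p$, let $\eta_1,\dots,\eta_p$ be
the standard characters of the base, and let $\psi$ be a nontrivial character
of the top. Consider the representation
$\psi\oplus\Ind(\eta_1\eta_2^{-1})$. It has nonzero fixed vectors for the base
and for $\Delta\times\Z/p$, where $\Delta$ is the diagonal. These two subgroups
detect mod $p$ cohomology \cite[\S3]{Qu}, so its Euler class is zero.

The stabilizer of a unit vector is either contained in the base or meets the
base in the central subgroup $\Delta$. In both cases it is abelian.
As a join of polygons, the sphere has an invariant cell structure with at most
$(2q+1)^p(2p+1)\le q^{2p+2}$ cells. The stabilizer of a cell fixes its
barycentre and, having odd order, preserves its orientation.

An abelian subgroup $A\subset\mathcal W_{a-1}$ has rank at most $S/p$ and
order at most $p^{2S/p}$. Take the product of the above spheres over the
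cyclic factors of $A$. We see that, over $A\wr\Z/p$, the module $k$ is a
retract of a complex of at most $pS$ permutation modules with abelian
stabilizers, of total dimension at most $|A|^{2p+2}\le p^{5S}$.

We now construct inductively a filtered complex for $\mathcal W_a$ having $k$
as a retract. It has length $l_a$, and its subquotients consist of $s_a$ shifted
transitive permutation modules in all, with abelian stabilizers.
Start with $l_0=s_0=1$. If $X$ is the complex for $\mathcal W_{a-1}$, then $k$ is a
retract of $X^{\otimes p}$ over $\mathcal W_a$, since tensor powers preserve
quasi-isomorphisms. The tensor filtration has length at most $pl_{a-1}$.
Nonconstant $p$-tuples of summands give at most $s_{a-1}^p$ modules with
abelian stabilizers. Constant tuples give $s_{a-1}$ modules with stabilizers
$A\wr\Z/p$, with no signs because $p$ is odd. Replace these by the complexes
induced from those of the preceding paragraph. Then
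\[
l_a\le p^2S\,l_{a-1},\qquad s_a\le s_{a-1}^p+p^{5S}s_{a-1}.
\]
By induction, $l_a\le p^{3a^2}$ and $s_a\le p^{6S}/2$.

Finally, let each abelian stabilizer $A$ act on a product of circles, one for
each cyclic factor of order greater than $p$, through the $p$-th power of a
faithful character of that factor. The Euler classes vanish and the stabilizers
are elementary abelian. This torus has dimension at most $S$ and at most
$|A|\le p^{2S}$ cells. One more replacement gives length at most $p^{5a^2}$ and
at most $p^{8S}$ summands, each of dimension at most $p^{2S}$.
\qed

\begin{lemma}\label{dense}
Let $a\ge1$, let $\psi:P\to\Z/p$ be the character with kernel
$K=P\cap\mathcal W_{a-1}^p$, and let $t\in H^2(P)$ be its Bockstein.
For some $l\le p^{8a^2}$ the map
\[
t^l:\wedge V[-2l]\to\wedge V
\]
factors in the derived category through a complex $D$ with cohomology in
nonnegative degrees and $\dim H^*(D)\le2^m2^{-pS/4}$.
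Here $\wedge V$ is placed in degree $0$.
\end{lemma}
\Proof
Say that $X$ has \emph{type} $(l,d)$ if $t^l:X\to X[2l]$ factors through a
complex of total cohomology dimension at most $d$. Types pass to shifts and
retracts, and induction from a subgroup multiplies $d$ by the index.
For a direct sum one takes the largest $l$ and adds the $d$'s.

Types add in a triangle $X'\to X\to X''$, by a variant of the ghost lemma.
Indeed, let $t^{l'}$ and $t^{l''}$ factor through $D'$ and $D''$, and let $Y$ be
the fibre of $X\to D''$. The composite $Y\to X\to X[2l'']$ lifts to
$X'[2l'']$, so $Y\to X[2l'+2l'']$ factors through $D'[2l'']$.
Hence $t^{l'+l''}$ factors through the homotopy pushout of
$X\leftarrow Y\to D'[2l'']$, which is an extension of $D''$ by $D'[2l'']$.

We compute the type of $\wedge V$ over an elementary abelian subgroup $E$.
If $E\subset K$ it is $(1,0)$. Otherwise $\Q(\zeta)^S$ is induced from
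$E\cap K$, and its characters fall into $S/p$ cosets of $\langle\psi\rangle$.
Expand $\bigotimes\wedge V_i$ using (\ref{split}). A summand in which $\Phi_i$
is chosen twice in one coset is induced from a subgroup of $K$, so $t$ is zero
on it. In any other summand, $\Psi_i$ is chosen at least $p-2$ times in each
coset. Thus the type over $E$ is
\[
\bigl(mS+1,\ 2^m(p^2\varepsilon^{p-2})^{S/p}\bigr).
\]

Restrict the complex of Lemma \ref{wreath} to $P$ and tensor it with $\wedge V$.
Over $P$ we get type $(l,d)$ with
\[
l\le p^{5a^2}(mS+1)\le p^{8a^2},\qquad
d\le2^mp^{10S}(p^2\varepsilon^{p-2})^{S/p}\le2^m2^{-pS/4}.
\]
A map from $D$ to a module factors through the truncation of $D$ to
nonnegative cohomological degrees, so we may replace $D$ by that truncation.
\qed
\medskip

We now combine the two lemmas. Fix real numbers $\lambda\ge2$ and $\tau>0$ with
\begin{equation}\label{param}
\log_2\lambda\le p\sqrt\tau/10.
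\end{equation}
For a $p$-group $H$ and a finite dimensional module or bounded complex $N$,
define
\[
B(H,N)=\sum_i(1-1/\lambda)^i\dim H^i(H;N).
\]
This is subadditive in triangles, and $B(H,\Ind_K^HN)=B(K,N)$.
The Lyndon--Hochschild--Serre spectral sequence, applied in steps of index
$p$, gives
\begin{equation}\label{crude}
B(H,N)\le\lambda^{\log_p[H:K]}B(K,N).
\end{equation}

\begin{proposition}\label{key}
Let a $p$-group $H$ act on any lattice $L$ of rank $m$, with kernel $H_0$,
and put $V=L/pL$. For every finite dimensional $kH$-module $N$,
\[
B(H,\wedge V\otimes N)\le2^m[H:H_0]^{-1/2}
\max_{H_0\subset J\subset H}\lambda^{-\rho(J)/\tau}B(J,N).
\]
\end{proposition}
\Proof
Write $\beta$ for the maximum. When all irreducible constituents have level at
most $a$, we prove the statement with $1/2$ replaced by
\[
\theta_a=\frac12+\frac1{4(a+1)}.
\]
We use induction on $a$, and then on $m$. Trivial actions are immediate.

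\emph{Reducible lattices.} Let $0\to L_1\to L\to L_2\to0$ be an exact sequence
of nonzero lattices, with reductions $V_1$, $V_2$. Then $\wedge V$ is filtered
with associated graded module $\wedge V_1\otimes\wedge V_2$.
Apply the statement to $H$, $L_1$ and the module $\wedge V_2\otimes N$,
and let $J_1$ attain the maximum. Then apply it to $J_1$, $L_2$ and $N$,
obtaining $J$. The group $J_1$ contains the kernel of $H$ on $L_1$.
So $[H:H_0]$ is at most the product of the orders of the images of $H$ on
$L_1$ and of $J_1$ on $L_2$. Also
$\rho_L(J)\le\rho_{L_1}(J_1)+\rho_{L_2}(J)$. The statement for $L$ follows.

Now let $L$ be irreducible, with $P=H/H_0$ as in (\ref{form}).
Taking $J=H$ or $J=H_0$, and using (\ref{crude}) and (\ref{param}), we get
\begin{equation}\label{tail}
B(H,N)\le\lambda^{\min(\mu,S/\tau)}\beta
\le\lambda^{\sqrt{\mu S/\tau}}\beta\le2^{p\sqrt{\mu S}/10}\beta.
\end{equation}

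\emph{The case $\mu^4\le S$.} This includes $a=0$.
Both $\sqrt{\mu S}$ and $\mu^3$ are at most $S/\mu$, and
$\varepsilon^{1/2}\le2^{-0.4p}$. Split $\wedge V$ into its free and nonfree
parts over $P$. Lemma \ref{sparse} and (\ref{tail}) give
\[
B(H,\wedge V\otimes N)\le2^m\bigl(p^{-\mu}+(p^42^{-0.3p})^{S/\mu}\bigr)\beta
\le2^m\cdot2p^{-\mu}\beta\le2^mp^{-3\mu/4}\beta.
\]

\emph{The case $\mu^4>S$.} Here $a\ge1$ and $\mu>100^a\ge80a^4$.
Take $l$ and $D$ from Lemma \ref{dense}, and let $K$ now denote the kernel
of $\psi$ in $H$. The cone of $t^l:k[-2l]\to k$ is represented by a complex
with $k[H/K]$ in each of the degrees $0,\dots,2l-1$.
The long exact sequence and the factorization through $D$ give
\[
B(H,\wedge V\otimes N)\le2l\,B(K,\wedge V\otimes N)+\dim H^*(D)\,B(H,N).
\]
Since $\mu\le2S$, (\ref{tail}) bounds the second term by
$2^m2^{-pS/10}\beta\le\frac12\,2^mp^{-\mu}\beta$.
The constituents for $K$ have level at most $a-1$, so the first term is at most
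\[
2p^{8a^2}\,2^mp^{-\theta_{a-1}(\mu-1)}\beta.
\]
This is at most $\frac12\,2^mp^{-\theta_a\mu}\beta$, because
\[
(\theta_{a-1}-\theta_a)\mu=\frac{\mu}{4a(a+1)}\ge8a^2+2.
\]
Adding the two terms completes the induction.
\qed

\section{The general case}

It remains to apply Proposition \ref{key} to every layer and sum the results.

\begin{theorem}\label{strata}
If $p>10^8$, then $c(T,P)\le2^n$ for every affine action of a $p$-group $P$ on an
$n$-torus $T$.
\end{theorem}
\Proof
By Lemma \ref{product} and induction on $n$, we may assume that the linear
part is irreducible and faithful. If $P=1$ then $T$ is a circle.
Otherwise we are in the situation (\ref{form}) with $m=n$. Put
\[
\tau=\frac S{2\mu}\ge\frac14,\qquad\lambda=\frac{2m}\mu=4(p-1)\tau.
\]
Then (\ref{param}) holds, and
\[
\lambda^{1/\tau}\le p^4,\qquad(1-1/\lambda)^{-m}\le e^\mu.
\]
Lemma \ref{shearer} says that $\log_p|J|\le\rho(J)/\tau$ for every $J\subset P$.

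Fix a layer $F$, and put $r=\rho(H_F)$. The group $W_F$ acts on the lattice
$L_F=L^{H_F}$. If $J\subset W_F$ has preimage $\tilde J\subset R_F$, then
$\rho(\tilde J)=r+\rho_{L_F}(J)$. By (\ref{crude}),
\[
\lambda^{-\rho_{L_F}(J)/\tau}B(J,k)
\le\lambda^{\log_p|\tilde J|-\rho_{L_F}(J)/\tau}\le\lambda^{r/\tau}\le p^{4r}.
\]
The kernel of $R_F$ on $L_F$ has $\rho=r$, and so has order at most $p^{4r}$.
Lemma \ref{norm} and Proposition \ref{key} now give
\begin{align*}
b_c(F^0/W_F)&\le e^\mu B\bigl(W_F,\wedge(L_F/pL_F)\bigr)\\
&\le e^\mu\,2^{\dim F}|R_F|^{-1/2}p^{6r}\\
&\le e^\mu p^{-\mu/2}\,[P:R_F]\,2^{\dim F}p^{6r}.
\end{align*}
The orbit of $F$ consists of $[P:R_F]$ layers. Summing over orbits and using
Proposition \ref{layers}, we conclude that
\[
c(T,P)\le e^\mu p^{-\mu/2}\sum_F2^{\dim F}p^{6\rho(H_F)}
\le2^m\left(\frac{2e}{\sqrt p}\right)^\mu\le2^m.
\]
\qed

\medskip
\noindent{\bf Proof of Theorems \ref{main}(a) and \ref{manifolds}(a):}
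Transfer reduces both statements to $p$-groups. The first then follows from
$b(T/P)\le c(T,P)$. For the second, apply Lemma \ref{fibre}. By induction on
$n$, every fibre has total Betti number at most $2^{n-m}$.
Applying (\ref{leray}) over each stratum gives
$b(M)\le c(T,P)\,2^{n-m}\le2^n$.
\qed

\begin{thebibliography}{99}

\bibitem{ADPP} A. Adem, K. Dekimpe, N. Petrosyan and B. Putrycz,
On generators of crystallographic groups and actions on flat orbifolds,
J. Group Theory 15 (2012).

\bibitem{ADG} A. Adem, A. N. Duman and J. M. G\'omez,
Cohomology of toroidal orbifold quotients, J. Algebra 344 (2011).

\bibitem{Br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups},
Academic Press, 1972.

\bibitem{Ca1} J. F. Carlson, Dimensions of modules and their restrictions over
modular group algebras, J. Algebra 69 (1981).

\bibitem{Ca2} J. F. Carlson, Cohomology and induction from elementary abelian
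$p$-subgroups, Q. J. Math. 51 (2000).

\bibitem{De} K. Dekimpe, A users' guide to infra-nilmanifolds and
almost-Bieberbach groups, arXiv:1603.07654.

\bibitem{DP} K. Dekimpe and P. Penninckx, On the number of generators of a
Bieberbach group, Comm. Algebra 37 (2009).

\bibitem{Gr} M. Gromov, Curvature, diameter and Betti numbers,
Comment. Math. Helv. 56 (1981).

\bibitem{KS} G. Kapon and R. Slutsky, Betti numbers of negatively curved
orbifolds with coefficients in arbitrary fields, arXiv:2602.08595.

\bibitem{LL} M. Langer and W. L\"uck, On the group cohomology of the semi-direct
product $\Z^n\rtimes\Z/m$ and a conjecture of Adem--Ge--Pan--Petrosyan,
J. Pure Appl. Algebra 216 (2012).

\bibitem{Qu} D. Quillen, The Adams conjecture, Topology 10 (1971).

\bibitem{Ro} P. Roquette, Realisierung von Darstellungen endlicher nilpotenter
Gruppen, Arch. Math. 9 (1958).

\bibitem{Se1} J.-P. Serre, Une relation dans la cohomologie des $p$-groupes,
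C. R. Acad. Sci. Paris 304 (1987).

\bibitem{Se2} J.-P. Serre, Bounds for the orders of the finite subgroups of
$G(k)$, in \emph{Group Representation Theory}, EPFL Press, 2007.

\bibitem{Wi} B. Wilking, Nonnegatively and positively curved manifolds,
arXiv:0707.3091.

\end{thebibliography}

\end{document}
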